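\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Periodic vanishings for signs of prime period]{Periodic vanishings of partition numbers with arbitrary signs of prime period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $f:\mathbb{N}\to\{0,\pm1\}$, let $\fp(n,f)$ be the coefficient of $q^n$ in $\prod_{m\ge1}(1-f(m)q^m)^{-1}$. Daniels showed that $\fp(n,f)$ vanishes on certain progressions modulo $2p$ when $\pm f$ is the Legendre symbol modulo $p=5$ or $17$, and conjectured that no other Legendre symbol behaves in this way. We prove that these four functions are the only ones, among all $2^{p-1}$ choices of signs on the nonzero residues modulo any odd prime $p$, for which $\fp(n,f)$ vanishes on a progression of any modulus.

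When $f$ may have further zeros we find nineteen new examples, of periods $13$ and $29$. Both results come from a reciprocity law that is equivalent to periodic vanishing and can be tested by a finite computation.
\end{abstract}

\maketitle

\section{Introduction}

Given $f:\mathbb{N}\to\{0,\pm1\}$, attach the weight $f(x_1)\cdots f(x_k)$ to each partition $n=x_1+\cdots+x_k$. The total weight is the \emph{$f$-signed partition number} $\fp(n,f)$, so that
\[
\Phi_f(q):=\prod_{m\ge1}(1-f(m)q^m)^{-1}=\sum_{n}\fp(n,f)q^n,
\]
with $\fp(n,f)=0$ for $n<0$. Write $\chi_p$ for the Legendre symbol modulo $p$. Daniels proved, by $q$-series dissections \cite{D5} and by Rademacher series \cite{D17} respectively, that
\begin{equation}\label{eq:known}
\begin{aligned}
\fp(n,\chi_5)&=0 &&\text{for } n\equiv 2 \pmod{10},\\
\fp(n,-\chi_5)&=0 &&\text{for } n\equiv 6 \pmod{10},\\
\fp(n,\chi_{17})&=0 &&\text{for } n\equiv 17,19,25,27 \pmod{34},\\
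\fp(n,-\chi_{17})&=0 &&\text{for } n\equiv 11,15,29,33 \pmod{34}.
\end{aligned}
\end{equation}
He also showed \cite{DL} that $\fp(n,\chi_p)$ vanishes on no progression when $p\ne5$ and $p\not\equiv1\pmod 8$. In \cite{D17} he conjectured that $5$ and $17$ are the only odd primes for which $\fp(n,\pm\chi_p)$ vanishes on a class modulo $2p$.

We consider the problem without assuming that $f$ is multiplicative. For an odd prime $p$, a \emph{sign function modulo $p$} is a nonzero $p$-periodic map $f:\Z\to\{0,\pm1\}$ with $f(0)=0$. Let $s(f)$ be the number of residues at which $f$ is nonzero, and call $f$ \emph{full} if $s(f)=p-1$.

\begin{theorem}\label{thm:full}
Let $f$ be a full sign function modulo an odd prime. Then $\fp(n,f)$ vanishes on an arithmetic progression if and only if $f$ is one of $\pm\chi_5$, $\pm\chi_{17}$ and the progression lies in one of the corresponding classes \eqref{eq:known}.
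\end{theorem}

The conjecture of Daniels is a special case. Fullness cannot be dropped, because there are new vanishings without it. Let $[A\,|\,B]_p$ denote the sign function modulo $p$ that equals $1$ on $\pm A$, equals $-1$ on $\pm B$, and is zero elsewhere.

\begin{theorem}\label{thm:new}
One has
\begin{align*}
\fp(n,[1\,|\,5]_{13})&=0 &&\text{for } n\equiv 5 \pmod{26},\\
\fp(n,[1,5\,|\,2,3]_{13})&=0 &&\text{for } n\equiv 21,23 \pmod{26},\\
\fp(n,[1,5\,|\,4,6]_{13})&=0 &&\text{for } n\equiv 4,12 \pmod{26},\\
\fp(n,[1,12\,|\,4,10]_{29})&=0 &&\text{for } n\equiv 4,36 \pmod{58}.
\end{align*}
Every progression on which one of these sequences vanishes lies in a listed class.
\end{theorem}

The second and third functions are cubic analogues of the Legendre symbol: they take the values $1,-1,0$ on the three cosets of the cubes modulo $13$.

A single mechanism is responsible for all of these examples. For $p\nmid x$ define the \emph{dilate} $f_x$ by $f_x(xn)=f(n)$, and put
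\[
T(x):=\frac1{4p}\sum_{n=1}^{p-1}|f_x(n)|\,n(p-n),
\qquad
\epsilon(x):=\prod_{\substack{0<a<p/2\\ f(a)=1}}(-1)^{\{ax\}_p},
\]
where $\{a\}_p$ is the least nonnegative residue of $a$.

\begin{theorem}\label{thm:recip}
Let $p\ge5$, and let $f$ be a sign function modulo $p$ that takes the value $1$. Suppose that $\fp(n,f)=0$ for all $n\equiv r\pmod M$. Then $f$ is even and has mean zero, the $T(x)$ are integers, and $\rho:=r+T(1)$ is prime to $2p$. Moreover
\begin{equation}\label{eq:recip}
\epsilon(x)\,\fp(t-T(x),f_x)=-\epsilon(y)\,\fp(t-T(y),f_y)
\end{equation}
whenever $t$ is odd and $t\equiv\rho xy\not\equiv0\pmod p$. In particular, $\fp(n,f)=0$ for all $n\equiv r\pmod{2p}$.
\end{theorem}

Proposition \ref{prop:crit} adds a finite test for \eqref{eq:recip}, so that the vanishing progressions of any such $f$ can be determined. For $p=17$ the law \eqref{eq:recip} supplements \eqref{eq:known} with eight identities; the analogous pair for $p=5$ is in \cite{D5}.

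\begin{corollary}\label{cor:17}
One has $\fp(n,-\chi_{17})=\fp(n,\chi_{17})$ for $n\equiv3,7,13,31\pmod{34}$, and $\fp(n,-\chi_{17})=-\fp(n,\chi_{17})$ for $n\equiv1,9,21,23\pmod{34}$.
\end{corollary}

Finally, the support of an example can be neither large nor small.

\begin{theorem}\label{thm:support}
Under the hypotheses of Theorem \ref{thm:recip}, the number $s=s(f)$ satisfies $s(s+2)\le24p$, and $p$ is bounded in terms of $s$.
\end{theorem}

Thus each value of $s$ admits only finitely many examples. In contrast, the vanishing theorems for theta products and quotients that began with Richmond and Szekeres \cite{RS} often come in infinite families; see \cite{AB,CT,DHMY}.

\medskip\noindent\textbf{The structure of this paper.}
Section \ref{sec:odd} eliminates functions that are not even. It uses divergent expansions of the kind studied by Fantini and Rella \cite{FR}, together with Artin's argument for the independence of characters. Section \ref{sec:feq} places $\Phi_f$, for even $f$, in a family of modular functions. Section \ref{sec:mod} reduces an arbitrary modulus to $2p$. There we move progressions by squares and expand at other cusps, as Radu \cite{R} does for congruences. Section \ref{sec:recip} proves the reciprocity law by means of the Weil representation of the hyperbolic plane over $\mathbb{F}_p$; compare the plus and minus spaces of Bruinier and Bundschuh \cite{BB}. Sections \ref{sec:examples} and \ref{sec:sparse} contain the applications.

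\medskip\noindent\textbf{The scope of this paper.}
The classification is complete for full sign functions, but not for all sign functions. The functions in Theorem \ref{thm:new} have $19$ dilates in all, each of which has a vanishing progression. We do not know whether these and the four in \eqref{eq:known} are the only examples, or even whether there are finitely many. Theorem \ref{thm:support} leaves open the range where $s\to\infty$ with $s<\sqrt{24p}$. Even functions with values in $\{0,-1\}$ are treated only when they are full.

\section{Notation and Definitions}

We write $e(z)=e^{2\pi iz}$, $\zeta=e(1/p)$ and $c_k=\zeta^k+\zeta^{-k}$. A bar denotes an inverse modulo $p$, and $\|a\|_k$ is the distance from $a$ to $k\Z$. For $\tau$ in the upper half-plane put
\[
Q^\nu=e(\nu\tau),\qquad q^\nu=Q^{\nu/2p}.
\]
The \emph{pole order} of a series in $Q$ is minus its least exponent. A series is \emph{integral} if its coefficients are algebraic integers. We put $n_b=\mat1b01$, write $\Gamma(N)$ for the principal congruence subgroup, and freely use the surjectivity of $\SL(\Z)\to\SL(\Z/N\Z)$.

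If $\gamma\in\SL(\Z)$ has first column $(A,C)$ with $C\neq0$, if $b\in\Q$, and if $A/C+b=A'/C'$ in lowest terms, then
\begin{equation}\label{eq:cusp}
\gamma\tau+b=\gamma'\big((C/C')^2\tau+b'\big)
\end{equation}
for some $b'\in\Q$ and some $\gamma'\in\SL(\Z)$ with first column $(A',C')$.

We need three standard facts \cite[Chs.~1, 2, 8]{W}.
\begin{itemize}
\item[(Z1)] The numbers $\zeta,\dots,\zeta^{p-1}$ form an integral basis of $\Q(\zeta)$. The ideal $(1-\zeta)$ is the prime above $p$. For $p\nmid a$, both $c_a$ and $(1-\zeta^a)/(1-\zeta)$ are units.
\item[(Z2)] Fewer than $p$ distinct roots of unity of $p$-power order are linearly independent over $\Q$.
\item[(Z3)] The numbers $\log|1-\zeta^a|$, $0<a<p/2$, are linearly independent over $\Q$.
\end{itemize}

\section{Sign functions that are not even}\label{sec:odd}

\begin{proposition}\label{prop:odd}
If a sign function $f$ is not even, then $\fp(n,f)$ vanishes on no arithmetic progression.
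\end{proposition}

\begin{proof}
Suppose that it vanishes on the class $r$ modulo $M$, so that
\begin{equation}\label{eq:filter}
\sum_{\omega^M=1}\omega^{-r}\Phi_f(\omega e^{-z})=0\qquad(\operatorname{Re}z>0).
\end{equation}
Put $N=2pM$, and extend $g_\omega(m,n)=f(n)^m\omega^{mn}$ from $m,n\ge1$ to an $N$-periodic function on $\Z^2$. For any $N$-periodic $g$ let $L(w,g)=\sum_{m,n\ge1}g(m,n)m^{-w-1}n^{-w}$, a finite combination of products of Hurwitz zeta functions. The Mellin transform of $\log\Phi_f(\omega e^{-z})$ is $\Gamma(w)L(w,g_\omega)$. Shifting the contour gives, as $z\to0$ on any ray in $\operatorname{Re}z>0$,
\[
\log\Phi_f(\omega e^{-z})\sim C_\omega/z+b_\omega\log z+S_\omega(z),\qquad S_\omega\in\mathbb{C}[[z]].
\]
For $k\ge1$ the coefficient of $z^k$ in $S_\omega$ is $(-1)^kL(-k,g_\omega)/k!$. The number $b_\omega$ is real, since the mean of $g_\omega(m,n)$ over $m$ is $0$ or $1$.

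Choose a ray on which $\operatorname{Re}(C/z)$ separates the distinct $C_\omega$. In \eqref{eq:filter} retain the terms with the dominant $C_\omega$, and among these one class of $b_\omega$ modulo $\Z$. Uniqueness of asymptotic expansions shows that the formal series $e^{S_\omega}$ are linearly dependent over the field $K$ of convergent Laurent series. We show that this is impossible.

Write $g(m,n)=\sum_{x,y\bmod N}\hat g(x,y)e((mx+ny)/N)$. For $\operatorname{Re}w<-1$, Hurwitz's formula gives
\begin{equation}\label{eq:hurwitz}
L(w,g)=\Gamma(-w)\Gamma(1-w)\sum_{x,y\in\Z\setminus\{0\}}\hat g(x,y)\Big(\frac{-2\pi ix}{N}\Big)^{w}\Big(\frac{-2\pi iy}{N}\Big)^{w-1}.
\end{equation}
Hence, with $c=4\pi^2/N^2$ and $k\ge2$,
\begin{equation}\label{eq:coef}
\frac{(-1)^kL(-k,g)}{k!}=(k-1)!\sum_{\nu\ne0}\frac{R(\nu)}{(c\nu)^k},
\qquad R(\nu)=\frac{iN}{2\pi}\sum_{xy=\nu}\frac{\hat g(x,y)}{y}\ll\log2|\nu|.
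\end{equation}
Let $\varphi(z)=z/(1+2\pi iz/c)$. Apart from the contribution of the linear term of $S_\omega$, the coefficient of $z^n$ in $S_\omega\circ\varphi-S_\omega$, for $n\ge3$, is
\[
(n-1)!\sum_{\nu\ne0}\frac{R(\nu)}{(c\nu)^n}\sum_{j=1}^{n-2}\frac{(-2\pi i\nu)^j}{j!}.
\]
Since $e(-\nu)=1$, Taylor's theorem bounds the inner sum by $2|2\pi\nu|^{n-2}/(n-2)!$. The whole expression is therefore $O(n(2\pi/c)^n)$, and $S_\omega\circ\varphi-S_\omega$ converges.

Take a shortest relation $\sum k_\omega e^{S_\omega}=0$ with $k_\omega\in K^\times$. Composition with $\varphi$ multiplies each term by an element of $K^\times$, and by minimality these elements coincide. The quotient of two terms is thus a formal Laurent series fixed by $\varphi$, hence a constant. So $S_\omega-S_{\omega'}$ converges for some $\omega\ne\omega'$.

Let $g=g_\omega-g_{\omega'}$. Its function $R$ is zero, for otherwise the least $|\nu|$ with $R(\nu)\ne0$ would make \eqref{eq:coef} grow factorially along even or odd $k$. Put $g^-(m,n)=g(m,n)-g(-m,-n)$. In \eqref{eq:hurwitz} for $g^-$, the terms with $xy=\nu$ and a fixed sign of $y$ add up to a multiple of $R(\nu)$. Thus $L(w,g^-)$ vanishes identically. Its coefficient at an odd prime $\ell$ is
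\[
(\omega^\ell-\omega'^{\,\ell})\Big(f(\ell)-f(-\ell)+\frac{f(1)-f(-1)}{\ell}\Big).
\]
By Dirichlet's theorem there is such a prime with $\ell\nmid M$ and $f(\ell)\ne f(-\ell)$. This coefficient is then nonzero, a contradiction.
\end{proof}

\section{Functional Equations}\label{sec:feq}

From now on $p\ge5$ and $f$ is even, unless stated otherwise. Replace each $a$ with $0<a<p/2$ and $f(a)=1$ by a multiple of $4$ congruent to it modulo $p$, and call the resulting set $\cA$. Define $\cB$ in the same way from $f(a)=-1$. Put
\[
\alpha=|\cA|,\qquad\beta=|\cB|,\qquad\kappa=\tfrac14\textstyle\sum_{a\in\cA\cup\cB}a^2 .
\]

For $u=(\xi,\xi')\in\Q^2$ let $z=\xi\tau+\xi'$ and $w^\nu=e(\nu z)$. Taking upper signs for the first index, set
\begin{align*}
\theta_{1,2}[u]&=e(\xi z/2)\,Q^{1/12}(w^{-1/2}\mp w^{1/2})\prod_{n\ge1}(1\mp Q^nw)(1\mp Q^n/w),\\
\theta_{3,4}[u]&=e(\xi z/2)\,Q^{-1/24}\prod_{n\ge1}(1\pm Q^{n-1/2}w)(1\pm Q^{n-1/2}/w).
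\end{align*}
These are Jacobi's theta functions, normalized and divided by $\eta(\tau)$. Their classical transformation laws \cite[Ch.~I]{M} state that
\[
\theta_j[u+m]=e(\tfrac12\det(u,m))\,\theta_j[u],\qquad
\theta_j[u](\gamma\tau)=\varepsilon_j(\gamma)\,\theta_{j\gamma}[u\gamma](\tau)
\]
for $m\in2\Z^2$ and $\gamma\in\SL(\Z)$. The action $j\mapsto j\gamma$ fixes $1$ and identifies $\SL(\Z/2\Z)$ with the permutations of $\{2,3,4\}$. The matrix $n_1$ exchanges $3$ and $4$, and $\tau\mapsto-1/\tau$ exchanges $2$ and $4$. The roots of unity $\varepsilon_j(\gamma)$ do not depend on $u$. They are trivial on $\Gamma(24)$, being the multipliers of $\eta^2$ and of the conjugates of $\eta(2\tau)^2/\eta(\tau)^2$.

\begin{definition}
For $v\in\Z^2\setminus p\Z^2$ and $\{j,j',j''\}=\{2,3,4\}$, let
\[
G^j_v=\prod_{a\in\cA}(\theta_1\theta_j)\Big[\frac{av}{2p}\Big]^{-1}\prod_{b\in\cB}(\theta_{j'}\theta_{j''})\Big[\frac{bv}{2p}\Big]^{-1},
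\qquad H_v=G^4_v-G^3_v,\qquad D_v=G^2_v-G^4_v.
\]
\end{definition}

These functions are holomorphic on the upper half-plane, and
\begin{equation}\label{eq:law}
G^j_v\circ\gamma=\psi_j(\gamma)\,G^{j\gamma}_{v\gamma},\qquad G^j_{v+pv'}=\zeta^{-\kappa\det(v,v')}G^j_v\quad(v'\in\Z^2),
\end{equation}
with roots of unity $\psi_j(\gamma)$ that are trivial on $\Gamma(24)$. So $G^j_v$ depends only on $v$ modulo $p^2$, and $G^j_{(x,0)}$ only on $x$ modulo $p$. If $\alpha=\beta$, then all the $\psi_j$ equal the character $\psi=(\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4)^{-\alpha}$, and $\psi(n_1)=e(-\alpha/12)$.

The following expansions are read off from the products.
\begin{itemize}
\item[(E1)] If $p\nmid x$, then $G^j_{(x,d)}$ is integral, and
\[
G^4_{(x,0)}=\epsilon(x)\,Q^{-(\alpha+\beta)/24}q^{T(x)}\Phi_{f_x}(q).
\]
\item[(E2)] If $p\mid x$, then $G^j_{(x,d)}$ has pole order $(2\alpha-\beta)/12$ for $j=2$, and $(\alpha+\beta)/24$ for $j=3,4$. Its leading coefficient is a unit times $(1-\zeta)^{-\alpha}$.
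\item[(E3)] The series $G^j_{(0,d)}$ is obtained from $G^j_{(0,4)}$ by the automorphism $\zeta^4\mapsto\zeta^d$. The leading coefficient of $G^j_{(0,4)}$ is $\mu$ for $j=2$ and $\lambda$ for $j=3,4$, where
\[
\mu=\prod_{\cA}(\zeta^{-2a}-\zeta^{2a})^{-1},\qquad\lambda=\mu\prod_{\cA}c_a\prod_{\cB}c_b^{-1}.
\]
\end{itemize}
Since $|c_a|=|1-\zeta^{4a}|/|1-\zeta^{2a}|$, fact (Z3) shows that
\begin{equation}\label{eq:doubling}
\lambda=\mu\quad\text{implies}\quad f_2=f.
\end{equation}

\subsection*{The balanced case}
Call $f$ \emph{balanced} if it is even, $\alpha=\beta$ and $p\mid\kappa$. Assume this for the rest of the section. Then $G^j_v$ depends only on $v$ modulo $p$. Put
\[
k_a(x)=\|ax\|_{2p}\quad(a\in\cA),\qquad k_a(x)=\|ax+p\|_{2p}\quad(a\in\cB).
\]
For $p\nmid x$, the number $k_a=k_a(x)$ is the representative of $\pm ax$ modulo $p$ in $(0,p)$ that is even for $a\in\cA$ and odd for $a\in\cB$. We have the integers
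\[
T(x)=\frac1{2p}\sum_{\cA\cup\cB}k_a(p-k_a)>0,\qquad U(x):=\frac1{2p}\sum_{\cA\cup\cB}k_a(2p-k_a)-\frac{p\alpha}2,
\]
and the products give
\begin{equation}\label{eq:G2}
Q^{\alpha/12}G^2_{(x,0)}=\pm q^{U(x)}\prod_{\cA\cup\cB}\prod_{n\ge0}(1-q^{4pn+2k_a})^{-1}(1-q^{4pn+4p-2k_a})^{-1}.
\end{equation}
The sign is that of $\prod_\cA\sin(\pi ax/2p)\prod_\cB\cos(\pi bx/2p)$.

For $X\in\{H,D\}$ define coefficients, indexed by $t\in\Z$, by
\[
Q^{\alpha/12}X_{(x,0)}=\sum_tX_x(t)q^t\quad(p\nmid x),\qquad Q^{\alpha/12}X_{(0,4)}=\sum_tX_0(t)q^t .
\]
For $p\nmid x$ the $X_x(t)$ are rational integers. Applying \eqref{eq:law} to $n_p$, and to $n_h$ with $24\mid h$, we find for such $x$ that
\begin{gather}
H_x(t)=(1-(-1)^t)\,\epsilon(x)\,\fp(t-T(x),f_x),\label{eq:Hx}\\
Q^{\alpha/12}X_{(x,d)}=\sum_tX_x(t)\,\zeta^{\overline{2x}\,dt}q^t.\label{eq:Xd}
\end{gather}
Moreover $X_0(t)=0$ unless $t\ge0$ and $p\mid t$, and
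\begin{equation}\label{eq:X0}
D_0(0)=\mu-\lambda,\qquad H_0(p)=2\lambda\sum_{a\bmod p}f(a)\zeta^{2a}.
\end{equation}
Lastly, fix $\gamma_1\in\Gamma(24)$ with $\gamma_1\equiv\mat04{-\bar4}0\pmod p$, so that $X_{(1,d)}\circ\gamma_1=X_{(-\bar4d,4)}$.

\section{Some lemmata on the modulus}\label{sec:mod}

In this section $f$ is even, $\alpha\ge1$, and $\fp(n,f)=0$ for $n\equiv r\pmod M$. Replacing $M$ by a multiple, we assume that $M=p^iM'$ with $i\ge2$ and with $M'$ even and prime to $p$. Write
\[
F=G^4_{(1,0)}=\pm q^\delta\Phi_f(q),\qquad\delta=T(1)-\frac{p(\alpha+\beta)}{12},\qquad\nu=\frac{r+\delta}{2p}.
\]
The letter $n$ indexes the term $q^{n+\delta}$.

\begin{lemma}\label{lem:parity}
One has $\alpha=\beta$, and $\frac12H_{(1,0)}$ is the part of $F$ with $n\equiv r\pmod2$.
\end{lemma}

\begin{proof}
We have $\sum_be(-b\nu)F(\tau+b)=0$, where $b=2ph/M$ and $0\le h<M$. The terms $b=0$ and $b=p$ add up to a function $F^*$, which is twice the part of $F$ with $n\equiv r\pmod 2$. Let $P>0$ be the larger of the two pole orders in (E2).

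Replace $\tau$ by $-1/\tau$, and apply \eqref{eq:cusp} to each remaining $b=A'/C'$. If $p\nmid A'$, the term is integral by (E1). If $p\mid A'$, then $C'\ge2$, and the term has pole order at most $P/4$ by (E2). Hence the coefficient of $Q^{-P}$ in $F^*(-1/\tau)$ is an algebraic integer.

Now $F^*(-1/\tau)$ is a combination of $G^2_{(0,-1)}$ and $G^3_{(p,-1)}$ with roots of unity as coefficients. Neither series has an integral leading coefficient, so their pole orders must agree. This says that $\alpha=\beta$.

Since $pT(1)\in\Z$, applying \eqref{eq:law} to $n_{p^2}$ gives $G^3_{(1,0)}=\pm q^\delta\Phi_f(-q)$. Thus $F^*=G^4_{(1,0)}\pm G^3_{(1,0)}$. By (E3), the coefficient just considered is a root of unity times a conjugate of $\mu\pm\lambda$. As $\lambda/\mu\equiv1\pmod{1-\zeta}$, the number $\mu+\lambda$ is not integral. So the sign is negative.
\end{proof}

The next lemma uses only the equality $\alpha=\beta$.

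\begin{lemma}\label{lem:cycle}
Let $N$ be a power of $p$. Let $E^2,E^3,E^4$ be holomorphic on the upper half-plane and meromorphic at the cusps, with $E^j\circ\gamma=\psi(\gamma)E^{j\gamma}$ for $\gamma\in\Gamma(N)$. Suppose that $E=E^4-E^3$ is nonzero. Then the largest pole order of $E\circ\gamma$, for $\gamma\in\SL(\Z)$, is positive. It is attained by some $\gamma$ whose lower left entry is prime to any prescribed integer not divisible by $p$.
\end{lemma}

\begin{proof}
Some commutator $\gamma_0\in\Gamma(N)$ acts as a $3$-cycle, and $\psi(\gamma_0)=1$. Hence
\[
E+E\circ\gamma_0+E\circ\gamma_0^2=0.
\]
So $E$ is a nonconstant modular function, and has a pole at a cusp. If $\gamma$ attains the largest order, then the same relation shows that $\gamma_0\gamma$ or $\gamma_0^2\gamma$ does too. Only one of these three matrices has an even lower left entry. Finally, the pole order depends only on $\gamma$ modulo $2N$, so $\gamma$ may be altered freely at primes other than $2$ and $p$.
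\end{proof}

\begin{lemma}\label{lem:away}
For $X\in\{H,D\}$ one has
\begin{equation}\label{eq:star}
\sum_{b\,\in\,24p^{1-i}\Z/24p^2\Z}e(-b\nu)X_{(1,0)}(\tau+b)=0.
\end{equation}
\end{lemma}

\begin{proof}
The sum is well defined because $24p^2\nu\in\Z$. Let $E^j$ be the same sum with $G^j$ in place of $X$. For $\gamma\in\Gamma(p^{2i})$ the matrix $n_b\gamma n_{-b}$ has integer entries and is congruent to $\gamma$ modulo $24p^2$. So the $E^j$ transform as in Lemma \ref{lem:cycle}.

The function $E=E^4-E^3$ is a multiple of the part of $F$ with $n\equiv r\pmod{2p^i}$. Our hypothesis therefore gives
\[
\sum_be(-b\nu)E(\tau+b)=0\qquad(b=2ph/M',\ 0\le h<M'/2).
\]
Suppose that $E\ne0$. Replace $\tau$ by $\gamma\tau$, where $E\circ\gamma$ has the largest pole order $P>0$ and the lower left entry of $\gamma$ is prime to $M'$. Each $b\ne0$ has a denominator that divides $M'$ and exceeds $1$. By \eqref{eq:cusp} its term has pole order at most $P/4$, so nothing cancels the term $b=0$.

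Hence $E^4=E^3$. Applying $\Gamma(p^{2i})$ shows that $E^2=E^4$ as well.
\end{proof}

\begin{lemma}\label{lem:atp}
The function $f$ is balanced, and $\rho=r+T(1)$ is odd. If $p\nmid\rho$, then $H_1(t)=0$ for all $t\equiv\rho\pmod p$.
\end{lemma}

\begin{proof}
Let $u\equiv1\pmod p$, and take $\gamma\in\Gamma(24)$ congruent to $\operatorname{diag}(u,u^{-1})$ modulo $p^{2i}$. For $b$ as in \eqref{eq:star}, the matrix $n_{u^2b}\gamma n_{-b}$ has integer entries and is congruent to $\gamma$ modulo $24p^2$. Thus
\[
H_{(1,0)}(\gamma\tau+u^2b)=H_{(u,0)}(\tau+b)=H_{(1,0)}(\tau+b),
\]
and \eqref{eq:star} holds for $H$ with $u^2\nu$ in place of $\nu$. That is, the $n$-th term of $H_{(1,0)}$ vanishes whenever $n+\delta\in u^2(r+\delta)+p^i\Z_p$. The squares $u^2$ are dense in $1+p\Z_p$.

If $p\nmid\kappa$, then $p\delta$ is a $p$-adic unit, and every $n$ is covered. Then $\Phi_f$ is an even or an odd function of $q$. This is false, since $\fp(0,f)=1$, while $\fp(n,f)=f(n)$ at the least odd $n>0$ with $f(n)\ne0$. So $f$ is balanced.

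By Lemma \ref{lem:parity} and \eqref{eq:Hx}, $\rho$ is odd. Also $r+\delta\equiv\rho\pmod p$, so if $p\nmid\rho$ then every $n\equiv r\pmod p$ is covered.
\end{proof}

\begin{lemma}\label{lem:nonzero}
One has $p\nmid\rho$.
\end{lemma}

\begin{proof}
Suppose that $p\mid\rho$, so that $24\nu\in\Z$. For $X\in\{H,D\}$ and $p\nmid x$ let
\[
V_x=\frac1p\sum_{d\bmod p}X_{(x,d)}=Q^{-\alpha/12}\sum_{p\mid t}X_x(t)q^t .
\]
This series is integral. Its pole order is at most $\alpha/3$, because $U(x)\ge-p\alpha/2$. Collecting the $b$ in \eqref{eq:star} by their classes modulo $24$ gives $\sum_be(-b\nu)V_1(\tau+b)=0$, with $b\in24p^{1-i}\Z/24\Z$. We replace $\tau$ by $\gamma_1\tau$.

Let $b$ have denominator $p^l>1$. Then $p^l$ times the first column of $n_b\gamma_1$ is a primitive integer vector. It is congruent to $(p^l,0)$ modulo $24$ and to $(x_b,0)$ modulo $p$, where $x_b=-\bar4p^lb$. Complete it to a matrix $\gamma'\in\SL(\Z)$ that is diagonal modulo $24$. Then $\gamma_1\tau+b=\gamma'(p^{-2l}\tau+b')$ with $b'\in24\Z[1/p]$, and $\psi(\gamma')=:\psi^{(l)}$ depends only on $l$. We obtain
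\begin{equation}\label{eq:V}
\frac1p\sum_{x\bmod p}X_{(x,4)}(\tau)=-\sum_{b\ne0}\psi^{(l)}e(-b\nu)\,V_{x_b}(p^{-2l}\tau+b').
\end{equation}

Take $X=D$. The power $Q^{-\alpha/12p^2}$ does not occur on the left, since $p\nmid\alpha$. By the bound on pole orders, it does not occur in the terms with $l\ge2$ either. The terms with $l=1$ thus give $\sum_{x\ne0}D_x(0)\omega_x=0$ for certain roots of unity $\omega_x$ of $p$-power order. By (Z2), $\sum_{x\ne0}D_x(0)=0$. Next, $Q^{-\alpha/12}$ does not occur on the right, so $D_0(0)+\sum_{x\ne0}D_x(0)=0$. Hence $\lambda=\mu$, and $f_2=f$ by \eqref{eq:doubling}.

Now take $X=H$. The left side of \eqref{eq:V} is integral. By \eqref{eq:Xd} and (Z1), it follows that $p\mid H_x(t)$ whenever $p\nmid xt$. Choose $x$ with $f_x(1)=1$. Then $f_x(2)=1$, and the values of $\fp(n,f_x)$ for $n=0,1,2,3$ are $1,1,2,2+f_x(3)$, all prime to $p$. For at least one of these $n$, the number $t=n+T(x)$ is prime to $2p$. This contradicts \eqref{eq:Hx}.
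\end{proof}

\section{A reciprocity law; the proof of Theorem \ref{thm:recip}}\label{sec:recip}

The relations that govern vanishing are
\begin{align}
X_x(t)&=-X_y(t) &&\text{if } t\equiv\rho xy\not\equiv0\pmod p,\label{eq:R1}\\
X_0(t)&=-\sum_{x=1}^{p-1}X_x(t)\zeta^{2\rho x} &&\text{if } p\mid t.\label{eq:R2}
\end{align}

\begin{proposition}\label{prop:crit}
Let $f$ be balanced and let $p\nmid\rho$. The following are equivalent.
\begin{itemize}
\item[(a)] $H_1(t)=0$ for all $t\equiv\rho\pmod p$.
\item[(b)] Relations \eqref{eq:R1} and \eqref{eq:R2} hold for $X=H,D$ and all $t$.
\item[(c)] Relations \eqref{eq:R1} and \eqref{eq:R2} hold for $X=D$ and $t<p\alpha/6$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\omega=\zeta^{\bar2\rho}$ and $E^j=\sum_{d\bmod p}\omega^{-d}G^j_{(1,d)}$. These functions transform as in Lemma \ref{lem:cycle} with $N=p$. By \eqref{eq:Xd}, condition (a) says that $E^4=E^3$.

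Assume (a). Then all three $E^j$ are equal, so $\sum_d\omega^{-d}X_{(1,d)}=0$ for $X=H,D$. Applying $\gamma_1$ and comparing coefficients gives
\[
X_0(t)+\sum_{x=1}^{p-1}X_x(t)\zeta^{2(\rho x+t\bar x)}=0.
\]
For $p\mid t$ this is \eqref{eq:R2}. For $p\nmid t$ we have $X_0(t)=0$, so by (Z2) the integers $X_x(t)$ sum to zero on each fibre of $x\mapsto\rho x+t\bar x$. The fibres are the sets $\{x,y\}$ with $\rho xy\equiv t$, and \eqref{eq:R1} follows. Thus (a) implies (b), which trivially implies (c).

Assume (c). For a function $h$ on $\mathbb{F}_p^2$ put
\[
\tilde h(x,y)=\frac1p\sum_dh(x,d)\omega^{-yd},\qquad(\mathcal Fh)(v)=\frac1p\sum_{v'}h(v')\omega^{\det(v',v)}.
\]
Then $\widetilde{\mathcal Fh}(x,y)=\tilde h(y,x)$, and $\mathcal F$ commutes with the action of $\SL(\mathbb{F}_p)$.

Fix $t<p\alpha/6$. For $v\ne0$ let $h(v)$ be the coefficient of $q^t$ in $Q^{\alpha/12}D_v$. If $p\nmid t$ then $h(0,d)=0$. If $p\mid t$ then $h(0,d)=-\sum_{x\ne0}D_x(t)\omega^{xd}$, by \eqref{eq:R2} and (E3). Use these formulae to define $h(0,0)$. For $x\ne0$, equation \eqref{eq:Xd} shows that $\tilde h(x,y)$ is $D_x(t)$ when $t\equiv\rho xy$, and zero otherwise. So (c) makes $\tilde h$ antisymmetric, that is, $\mathcal Fh=-h$.

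The same then holds for the function $v\mapsto h(v\gamma)$, for every $\gamma\in\SL(\Z)$. Its partial transform therefore vanishes at $(1,1)$. As $t<p\alpha/6$ was arbitrary, the series $\sum_d\omega^{-d}D_{(1,d)\gamma}$ has no negative powers of $Q$.

Replacing $\tau$ by $\tau+p$ gives the same statement for $G^2-G^3$, and hence for every difference $G^j-G^{j'}$. Thus $E^4-E^3$ has no pole at any cusp, and it is zero by Lemma \ref{lem:cycle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recip}]
By Proposition \ref{prop:odd}, $f$ is even. Lemmata \ref{lem:atp} and \ref{lem:nonzero} show that $f$ is balanced, that $\rho$ is prime to $2p$, and that (a) holds. By \eqref{eq:Hx}, relation \eqref{eq:R1} for $X=H$ is \eqref{eq:recip}. The last assertion is the case $x=y=1$.
\end{proof}

\begin{corollary}\label{cor:nec}
Under the hypotheses of Theorem \ref{thm:recip}, with $s=s(f)=4\alpha$:
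\begin{itemize}
\item[(i)] $s(s+2)\le24p$;
\item[(ii)] $\sum_{a=1}^{p-1}f(a)a^j\equiv0\pmod p$ for $0\le j<\alpha$;
\item[(iii)] either $f_2=f$, or $U(x)\le0$ for some $x$ prime to $p$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{eq:X0} and (Z1), $H_0(p)\ne0$. So \eqref{eq:R2} gives an $x$ with $H_x(p)\ne0$, and then $T(x)\le p$. With $m=s/2$ we have
\[
T(x)\ge\frac1{2p}\sum_{u=1}^mu(p-u)=\frac{m(m+1)(3p-2m-1)}{12p}\ge\frac{m(m+1)}6,
\]
which proves (i).

Relation \eqref{eq:R2} also shows that $H_0(p)$ is integral, so $(1-\zeta)^\alpha$ divides $\sum f(a)\zeta^a$. Hence $(Y-1)^\alpha$ divides $\sum f(a)Y^a$ in $\mathbb{F}_p[Y]$, which is (ii).

If every $U(x)$ is positive, then \eqref{eq:R2} with $X=D$ and $t=0$ gives $\lambda=\mu$. Now (iii) follows from \eqref{eq:doubling}.
\end{proof}

\section{The vanishings; the proofs of Theorems \ref{thm:full} and \ref{thm:new}}\label{sec:examples}

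We apply condition (c) to six balanced functions. For each there is a residue $g$ that permutes $\cA$ and $\cB$ modulo $p$ up to sign, changing exactly one sign in $\cA$. Hence $D_{gx}(t)=-D_x(t)$, and one $x$ from each orbit of $g$ suffices. Table \ref{tab} is computed from (E1) and \eqref{eq:G2}.

For example, let $f=[1\,|\,5]_{13}$ and $x=2$. The $k_a$ are $2$ and $3$. After multiplication by $Q^{1/12}$, the series $G^2_{(2,0)}$ and $G^4_{(2,0)}$ begin with $q^{-2}+q^2$ and $q^2$ respectively, so the entry is $q^{-2}$.

\begin{table}[ht]
\[
\begin{array}{l|c|c|r|r|r|l}
f&g&\rho&x&U(x)&T(x)&\sum_{t<p\alpha/6}D_x(t)q^t\\ \hline
\chi_5&-1&3&1&2&1&0\\
&&&2&0&1&-1\\ \hline
\chi_{17}&2&3&1&6&12&-q^6-q^{10}\\
&&&3&18&12&0\\ \hline
{[1\,|\,5]_{13}}&-1&7&1&4&2&q^2\\
&&&2&-2&2&q^{-2}\\
&&&3&6&2&q^2\\
&&&4&2&3&-q^2\\
&&&5&0&2&-1\\
&&&6&4&3&0\\ \hline
{[1,5\,|\,2,3]_{13}}&5&1&1&8&4&-q^4\\
&&&2&6&5&0\\
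&&&4&0&5&1+q^2+q^4\\ \hline
{[1,5\,|\,4,6]_{13}}&5&4&1&10&5&0\\
&&&2&0&4&1+q^2+q^4\\
&&&4&4&5&q^4\\ \hline
{[1,12\,|\,4,10]_{29}}&12&13&1&22&9&q^9\\
&&&2&8&9&-q^8-q^9\\
&&&3&12&8&-q^8+q^9\\
&&&4&2&12&-q^2\\
&&&6&6&9&-q^6-q^9\\
&&&8&0&10&-1-q^6\\
&&&11&20&13&0
\end{array}
\]
\caption{The data for condition (c); $\rho$ is taken modulo $p$.}\label{tab}
\end{table}

With the tabulated $\rho$, relation \eqref{eq:R1} is trivial for $\chi_5$ in this range. In the other cases, up to $(x,y)\mapsto(gx,\bar gy)$ and the exchange of $x$ and $y$, the triples $(t;x,y)$ that involve a nonzero coefficient are
\[
\begin{array}{ll}
\chi_{17}:&(6;1,2),\ (10;1,9);\\
{[1\,|\,5]_{13}}:&(-2;2,-2),\ (2;1,4),\ (2;3,-3);\\
{[1,5\,|\,2,3]_{13}}:&(2;4,4g),\ (4;1,4);\\
{[1,5\,|\,4,6]_{13}}:&(2;2,2g),\ (4;2,4g);\\
{[1,12\,|\,4,10]_{29}}:&(2;4,4g),\ (6;8,6g),\ (8;2,3g),\ (9;1,-6),\ (9;2,-3).
\end{array}
\]
In each of them the table gives $D_x(t)=-D_y(t)$.

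Relation \eqref{eq:R2} is needed only at $t=0$. With $\Sigma=\sum_{x\ne0}D_x(0)\zeta^{2\rho x}$, it reads
\begin{equation}\label{eq:cyc}
\prod_\cA c_a-\prod_\cB c_b=\Sigma\prod_\cA(\zeta^{-2a}-\zeta^{2a})\prod_\cB c_b .
\end{equation}
Multiplying out with $c_jc_k=c_{j+k}+c_{j-k}$ confirms this in all six cases:
\[
\begin{array}{l|l|l}
f&\Sigma&\text{both sides of \eqref{eq:cyc}}\\ \hline
\chi_5&\zeta^{-2}-\zeta^2&c_1-c_2\\
\chi_{17}&0&0\\
{[1\,|\,5]_{13}}&\zeta^{-5}-\zeta^5&c_1-c_5\\
{[1,5\,|\,2,3]_{13}}&c_5-c_1&c_4+c_6-c_1-c_5\\
{[1,5\,|\,4,6]_{13}}&c_3-c_2&c_4+c_6-c_2-c_3\\
{[1,12\,|\,4,10]_{29}}&c_2-c_5&c_{11}+c_{13}-c_6-c_{14}
\end{array}
\]

Thus (c) holds for $\rho$, and so for every $\rho g^{2j}$. It holds for no other residue. For $\chi_5$ this follows from \eqref{eq:cyc}. In each other case the least nonzero exponent in the table occurs in a single orbit, so \eqref{eq:R1} determines $\rho$ up to a power of $g^2$.

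Taking $x=y$ in \eqref{eq:R1} for $X=H$, we conclude that
\begin{equation}\label{eq:classes}
\fp(n,f_x)=0\quad\text{when $n+T(x)$ is odd and } n+T(x)\equiv\rho g^{2j}x^2\pmod p.
\end{equation}
Conversely, by Theorem \ref{thm:recip} applied to $f_x$, any vanishing class of $f_x$ yields one of $f$ in the same way. So every term of a vanishing progression of $f_x$ satisfies the conditions in \eqref{eq:classes}. This forces $2p$ to divide the modulus, and the progression lies in one of these classes.

\begin{proof}[Proof of Theorem \ref{thm:new}]
Take $x=1$ in \eqref{eq:classes} and its converse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:17}]
Use \eqref{eq:recip} with $f=\chi_{17}$, $\rho=3$, $x=1$ and $t=n+12$. We have $\epsilon(1)=-1$. Also $\epsilon(y)=1$ for $y\equiv\pm3,\pm5$ and $\epsilon(y)=-1$ for $y\equiv\pm6,\pm7$, and $f_y=-\chi_{17}$ for all these $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
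For $\pm\chi_5$ and $\pm\chi_{17}$, the classes \eqref{eq:classes} are exactly those in \eqref{eq:known}. Now let $f$ be any full sign function, modulo an odd prime, with a vanishing progression. By Proposition \ref{prop:odd}, $f$ is even.

If $f=1$ on all nonzero residues, then $\fp(n,f)>0$. If $f=-1$ on all of them, then $\Phi_f(-q)=\prod_{(n,2p)=1}(1+q^n)$. The coefficients of this product are eventually positive, since every large integer is a sum of two or three distinct positive integers prime to $2p$. So $f$ takes both signs, and $p\ge5$. Theorem \ref{thm:recip} and Corollary \ref{cor:nec}(i) give $p-1=4\alpha$ and $p^2-1\le24p$. Hence $p\in\{5,13,17\}$.

If $p=5$, then $f=\pm\chi_5$. Otherwise $\alpha\ge3$, and Corollary \ref{cor:nec}(ii), together with $p\mid\kappa$, gives $\sum_\cA a^2\equiv0\pmod p$.

The squares modulo $13$ are $\pm1,\pm3,\pm4$, and the only triples with sum zero are $\pm\{1,3,-4\}$. So $f=\pm\chi_{13}$. Here $f_2\ne f$ and $U$ takes the values $12$ and $2$, contrary to Corollary \ref{cor:nec}(iii).

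The squares modulo $17$ are $\pm1,\pm2,\pm4,\pm8$. Four of them with sum zero must form two opposite pairs, because $\pm1\pm2\pm4\pm8\not\equiv0$. So $f$ is constant on the cosets of $\{\pm1,\pm4\}$. Apart from $\pm\chi_{17}$, this leaves the four dilates of $[1,3,4,5\,|\,2,6,7,8]_{17}$. For these $f_2\ne f$ and $U$ takes the values $22$, $12$ and $2$, which is again impossible.
\end{proof}

\section{Sparse sign functions; the proof of Theorem \ref{thm:support}}\label{sec:sparse}

The first assertion of Theorem \ref{thm:support} is Corollary \ref{cor:nec}(i). For the second, fix $m=2\alpha$ and let implied constants depend on $m$ only. We show that \eqref{eq:R1} fails for large $p$, because one side is nonzero too often and the other too rarely. Throughout, $f$ is balanced and $a$ runs over $\cA\cup\cB$.

\begin{lemma}\label{lem:row}
For some $x$ prime to $p$, the integers $t\le mp$ with $D_x(t)\ne0$ meet $\gg p$ classes modulo $p$.
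\end{lemma}

\begin{proof}
Put $\Delta(x)=\frac1{2p}\sum_ak_a(x)-\frac\alpha2$. Then $\Delta(0)=0$, and $U(x)-T(x)=p\Delta(x)$ for $p\nmid x$. The Fourier series of the distance to the nearest integer gives
\[
\Delta(x)=-\frac1{\pi^2}\sum_{j\ge1\text{ odd}}\frac1{j^2}\sum_{n\bmod p}f(n)\zeta^{\bar2jnx}.
\]
So $\Delta$ has mean zero, and has a Fourier coefficient of size at least $(2-\pi^2/8)/\pi^2>1/15$. Therefore $\min\Delta<-1/30$. Among the $x$ that minimize $\Delta$, choose one that maximizes $\sum k_a(x)^2$, and write $k_a=k_a(x)$.

We claim that no $w\not\equiv0\pmod p$ has $\|aw\|_{2p}\le k_a$ for all $a$. Such a $w$ would satisfy $k_a(x+w)+k_a(x-w)\le2k_a$ for each $a$, one of the two summands being $k_a-\|aw\|_{2p}<k_a$. By minimality, equality would hold for each $a$, and both of $x\pm w$ would minimize $\Delta$. One of them would have a larger sum of squares, which proves the claim. Consequently, a box with sides $k_a$ in $(\mathbb{R}/2p\Z)^m$ contains at most one of the $p$ points $(aw)_a$.

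Let $N_a=\lceil p/(60mk_a)\rceil$, and consider the integers
\[
t=U(x)+2\sum_ah_ak_a\qquad(0\le h_a<N_a).
\]
They satisfy $t<T(x)\le mp$. The coefficients in \eqref{eq:G2} all have one sign, so $D_x(t)\ne0$ for each of them. By Cauchy's inequality and orthogonality, these $t$ meet at least $p/W$ classes, where
\[
W=\sum_{w\bmod p}\prod_a\Big|\frac1{N_a}\sum_{0\le h<N_a}\zeta^{hk_aw}\Big|^2\ll\sum_{w\bmod p}\prod_a\min\Big(1,\frac{k_a^2}{\|aw\|_{2p}^2}\Big).
\]
Here we have used $k_a\equiv\pm ax\pmod p$ and rescaled $w$. Summing box by box gives $W\ll1$.
\end{proof}

\begin{lemma}\label{lem:col}
Fix a residue $c$ and $0<\varepsilon<1$. The number of $y\not\equiv0\pmod p$ such that $D_y(t)\ne0$ for some $t\le mp$ with $t\equiv cy\pmod p$ is at most $2m\varepsilon p+O(\varepsilon^{-m})$.
\end{lemma}

\begin{proof}
Discard the at most $2m\varepsilon p$ values of $y$ for which some $\|ay\|_p<\varepsilon p$. For the others let $u\in(-p,p)^m$ be the vector with $u_a=\pm k_a(y)\equiv ay\pmod p$.

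By (E1) and \eqref{eq:G2}, $t$ is $T(y)$ or $U(y)$ plus $O(1/\varepsilon)$ parts, each congruent to some $\pm ay$ or $\pm2ay$. Hence
\[
2t\equiv y\sum_aj_aa-\frac{|u|^2}p\pmod p
\]
with integers $j_a\ll1/\varepsilon$. So $|u|^2\equiv p\ell y\pmod{p^2}$, where $\ell=\sum j_aa-2c$ takes $O(\varepsilon^{-m})$ values.

Suppose that two distinct residues $y,y'$, with vectors $u,u'$, share a value of $\ell$. The vector $y'u-yu'$ is divisible by $p$. Expanding its squared length modulo $p^2$ gives $2u\cdot u'\equiv p\ell(y+y')$. Thus $p^2$ divides $|u-u'|^2$, and $|u-u'|\ge p$. Each $\ell$ therefore arises from $O(1)$ values of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Take $x$ from Lemma \ref{lem:row}. By \eqref{eq:R1}, there are $\gg p$ residues $y$ of the kind counted in Lemma \ref{lem:col}, with $c=\rho x$. Hence $p\ll\varepsilon p+\varepsilon^{-m}$. Choosing $\varepsilon$ small in terms of $m$ bounds $p$.
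\end{proof}

\end{document}
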